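\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\SPK}{\mathrm{SPK}}
\newcommand{\K}{\mathrm{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\title{Diameter estimates for graph associahedra via vertex orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardinal, Pournin, and Valencia-Pabon estimated the diameter of the associahedra of
trivially perfect graphs and of graphs of given tree-depth, treewidth, or pathwidth.
They also computed it for complete split graphs and unbalanced complete bipartite
graphs. We give short proofs of all these theorems by replacing search trees with
orderings of the vertices. The upper bounds are obtained by moving blocks of vertices,
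the $\Omega(n\log n)$ lower bound by a single potential function, and the exact lower
bounds by charging swaps along the arcs of a tournament. The same arguments give the
upper bound $2m$ for all cographs on $m$ edges, and the tight estimate
$\Theta(kn\log(2n/k))$ for graphs on $n$ vertices of treewidth or pathwidth at most $k$.
\end{abstract}

\section{Introduction}

The diameter of the associahedron is the largest number of rotations needed to turn one
binary search tree into another~\cite{STT88,P14}. Graph associahedra~\cite{CD06,P09}
extend this problem from paths to all connected graphs, and the answer then ranges from
linear to quadratic in the number of vertices~\cite{MP15}. Cardinal, Pournin, and
Valencia-Pabon~\cite{CPV22} proved seven theorems that locate it within this range for
various families of graphs. Their proofs follow the shape of a search tree along a
sequence of rotations. We show that, after one elementary lemma, the trees can be
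forgotten and all seven theorems follow from short arguments on permutations.

\subsection{Graph associahedra and search trees}

Let $G=(V,E)$ be a connected graph with $n$ vertices and $m$ edges. A \emph{search tree}
on $G$ is built by choosing a root $r\in V$ and attaching below it one search tree on
each component of $G-r$. The \emph{tube} of a vertex $v$ is the set formed by $v$ and
its descendants. The family of all tubes determines the tree.

Suppose that $u$ is the parent of $v$, and let $A$ be the tube of $u$. The
\emph{rotation} of $u$ and $v$ makes $A$ the tube of $v$, makes the component of
$G[A]-v$ containing $u$ the tube of $u$, and preserves all other tubes. Search trees
and rotations are the vertices and edges of the \emph{graph associahedron} $\A(G)$. We
write $\delta(\A(G))$ for the largest rotation distance between two search trees on $G$.

\subsection{Pathwidth, treewidth, and tree-depth}

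A \emph{tree decomposition} of $G$ places a set of vertices, called a \emph{bag}, at
each node of a tree. Every edge must lie in a bag, and the bags containing any given
vertex must form a nonempty subtree. The \emph{treewidth} is the least $k$ for which
this can be done with bags of size at most $k+1$. The \emph{pathwidth} is defined
likewise with a path in place of the tree, so it is at least the treewidth. The
\emph{tree-depth} is the least height of a search tree, counted in vertices. Logarithms
are to base two.

The only external result we use is the following separator property~\cite{RS86}:
\emph{in a graph on $n$ vertices of treewidth at most $k$, one can delete at most $k+1$
vertices so that every remaining component has at most $n/2$ vertices.}

\subsection{Related works}

The map from vertex orderings to search trees is standard~\cite{PRW08,CMM21,I23}.
Manneville and Pilaud~\cite{MP15} showed that the diameter lies between $m$ and
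$\binom n2$ and is monotone under taking subgraphs. We reprove these facts in
Lemma~\ref{lem:basic}.

Counting alternations in a bit-reversal permutation is an idea of Wilber~\cite{W89}.
Cardinal, Langerman, and P\'erez-Lantero~\cite{CLP18} used it to get an
$\Omega(n\log n)$ lower bound for tree associahedra. Their proof was adapted to
pathwidth two in~\cite{CPV22}, and to caterpillars by Berendsohn~\cite{B22}, whose
result is the closest to our Lemma~\ref{lem:comb}. All three proofs construct
projections of search trees and of rotation sequences, follow alternations through the
rotations of a tree, and apply induction to the projected sequences. We keep Wilber's
idea and Berendsohn's graph, but read the alternations directly from a prefix of an
ordering, which removes these three steps. The averaging over cliques in
Lemma~\ref{lem:blowup} is due to Ito et al.~\cite{I23}.

The routes in Lemmas~\ref{lem:split} and~\ref{lem:spkub} are adapted from those used
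in~\cite{CPV22} for complete bipartite and complete split graphs. The distinction
between the two kinds of vertices in Lemma~\ref{lem:join} also comes from there.
In~\cite{CPV22} it leads to the minimization of a piecewise quadratic function, followed
by the choice of two parameters, and in~\cite{CPV24} to a quadratic $0/1$ program. We
need no optimization, since our count treats each vertex separately.

\subsection{Our results}

The following statements contain Theorems~3 to~9 of~\cite{CPV22}, numbered as in the
arXiv version. A \emph{cograph} is a graph built from single vertices by disjoint unions
and joins, where a join adds all the edges between two disjoint graphs. The
\emph{trivially perfect} graphs are the cographs that are also interval graphs.
Section~\ref{sec:cographs} proves Theorem~3 of~\cite{CPV22} in a form that also answers
Question~1 of that paper.

\begin{theorem}\label{thm:cograph}
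Every connected cograph $G$ with $m$ edges, and in particular every connected trivially
perfect graph, satisfies $m\le\delta(\A(G))\le 2m$.
\end{theorem}

Sections~\ref{sec:td} and~\ref{sec:pw} deal with Theorems~4 to~7 of~\cite{CPV22}. All
implied constants are absolute.

\begin{theorem}\label{thm:td}
Let $2\le t\le n$. The maximum of $\delta(\A(G))$ over the connected graphs on $n$
vertices of tree-depth at most $t$ is $\Theta(tn)$.
\end{theorem}

\begin{theorem}\label{thm:tw}
Let $1\le k<n$. The maximum of $\delta(\A(G))$ over the connected graphs on $n$ vertices
of treewidth at most $k$ is $\Theta(kn\log(2n/k))$. The same holds for pathwidth.
\end{theorem}

This implies the bounds $\Omega(kn)$ and $O(kn\log n)$ of~\cite{CPV22} and closes the
gap between them.

\begin{theorem}\label{thm:pw2}
The maximum of $\delta(\A(G))$ over the connected graphs on $n$ vertices of pathwidth
two is $\Theta(n\log n)$.
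\end{theorem}

For positive integers $p$ and $q$, the \emph{complete split graph} $\SPK_{p,q}$ is the
join of a clique $P$ of size $p$ with an independent set $Q$ of size $q$. Deleting the
edges inside $P$ gives $\K_{p,q}$. Section~\ref{sec:split} proves Theorems~8 and~9
of~\cite{CPV22}.

\begin{theorem}\label{thm:spk}
The diameter of $\A(\SPK_{p,q})$ is $\binom p2+2pq$ if $q\ge4p+1$, and
$\binom p2+pq+\bigl\lfloor\frac12\binom q2\bigr\rfloor$ otherwise. In both cases it is
at most twice the number of edges.
\end{theorem}

\begin{theorem}\label{thm:kpq}
The diameter of $\A(\K_{p,q})$ is $2pq$ whenever $q\ge4p+1$.
\end{theorem}

The extension to cographs and the sharper form of Theorem~\ref{thm:tw} are by-products
of the proofs. We know of no earlier source for them, but we have not compared them with
the full text of Berendsohn's thesis~\cite{B24} and claim no priority.

\section{Orderings and swaps}

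Let $G$ be any graph, possibly disconnected. An \emph{ordering} is a list of its
vertices, and a \emph{swap} exchanges two consecutive entries. A swap of $u$ and $v$ is
\emph{active} if $G$ contains a path from $u$ to $v$ that avoids all the vertices listed
before this pair. The \emph{cost} of a sequence of swaps is its number of active swaps.
Let $d_G(\sigma,\tau)$ be the least cost of turning $\sigma$ into $\tau$, which is
symmetric in $\sigma$ and $\tau$, and let $\delta(G)$ be the maximum of $d_G$. We write
$\sigma_X$ for the restriction of $\sigma$ to a set $X$.

\begin{lemma}\label{lem:dictionary}
If $G$ is connected, then $\delta(\A(G))=\delta(G)$.
\end{lemma}

\begin{proof}
Let $T(\sigma)$ be the search tree obtained by always choosing as root the first vertex
of the current component in $\sigma$. Then $T(\sigma)=T$ exactly when $\sigma$ lists
every vertex before its descendants in $T$, so every search tree arises. The tube of $x$
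in $T(\sigma)$ is the component of $x$ in the subgraph induced by $x$ and the later
vertices. We show that $d_G(\sigma,\tau)$ is the rotation distance between $T(\sigma)$
and $T(\tau)$.

Suppose that $u$ immediately precedes $v$, and let $W$ consist of $u$ and the later
vertices. Swapping $u$ and $v$ can only affect their own two tubes. If the swap is
inactive, then $u$ and $v$ lie in different components of $G[W]$, and these components
are their tubes both before and after. If it is active, then $v$ is the second vertex of
the tube $A$ of $u$, hence a child of $u$. Afterwards, the tube of $v$ is $A$ and that
of $u$ is its component in $G[A]-v$. Thus inactive swaps preserve the tree and active
swaps are rotations.

Conversely, two orderings that give the same tree are at cost zero. Indeed, we can sort
one into the other by swapping only pairs on which they disagree. Such a pair is never a
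parent and its child, so these swaps are inactive. Moreover, any given parent and child
are consecutive in some depth-first ordering of the tree. Every rotation can therefore
be performed at cost one.
\end{proof}

Search trees are no longer needed, except to define tree-depth.

\begin{lemma}\label{lem:basic}
Let $G$ have $n$ vertices and $m$ edges.
\begin{enumerate}
\item[(i)] $m\le\delta(G)\le\binom n2$.
\item[(ii)] If $H$ is a subgraph of $G$ with vertex set $X$, then every sequence of swaps
from $\sigma$ to $\tau$ contains at least $d_H(\sigma_X,\tau_X)$ active swaps of two
vertices of $X$. In particular, $\delta(H)\le\delta(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A swap of adjacent vertices is always active, and reversing an ordering requires
swapping every pair. Sorting takes at most $\binom n2$ swaps. This proves (i). For (ii),
erase the vertices outside $X$ from all the orderings. A path that makes a swap active
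in $H$ also makes it active in $G$.
\end{proof}

\section{Associahedra of cographs}\label{sec:cographs}

Consider a partition of $V$ into sets $P$ and $Q$ of sizes $p$ and $q$. Let $w(\sigma)$
count the pairs $(x,y)\in P\times Q$ such that $x$ precedes $y$. We can turn $\sigma$
into the concatenation $\sigma_Q\sigma_P$ with $w(\sigma)$ swaps, and into
$\sigma_P\sigma_Q$ with $pq-w(\sigma)$ swaps, each between a vertex of $P$ and a vertex
of $Q$.

\begin{lemma}\label{lem:split}
We have $\delta(G)\le\delta(G[P])+\delta(G[Q])+2pq$. If no edge joins $P$ to $Q$, then
the term $2pq$ can be omitted.
\end{lemma}

\begin{proof}
Take two orderings, named so that $w(\tau)\le w(\sigma)$, and follow the route
\[
\sigma\;\to\;\sigma_P\sigma_Q\;\to\;\sigma_P\tau_Q\;\to\;\tau_Q\sigma_P
\;\to\;\tau_Q\tau_P\;\to\;\tau .
\]
Whether a swap is active depends only on the two vertices and those after them. Hence
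the second step costs at most $\delta(G[Q])$ and the fourth at most $\delta(G[P])$. The
other steps use $(pq-w(\sigma))+pq+w(\tau)\le2pq$ swaps between $P$ and $Q$. None of
these is active if no edge joins $P$ to $Q$.
\end{proof}

A join of $G[P]$ and $G[Q]$ creates $pq$ edges, and a disjoint union creates none. By
induction, Lemma~\ref{lem:split} gives $\delta(G)\le2m$ for every cograph. Together with
Lemma~\ref{lem:basic}(i), this proves Theorem~\ref{thm:cograph}.

\section{Diameter, tree-depth, and treewidth}\label{sec:td}

Let $S$ be a set of vertices of $G$. Since $\delta(G[S])\le|S|^2$,
Lemma~\ref{lem:split} yields
\begin{equation}\label{eq:sep}
\delta(G)\le 2|S|\,n+\sum_{C}\delta(C),
\end{equation}
where $C$ ranges over the components of $G-S$. For lower bounds, note that when
$1\le k<n$ the graph $\SPK_{k,n-k}$ has $k\bigl(n-\frac{k+1}2\bigr)$ edges, so
\begin{equation}\label{eq:dense}
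\delta(\SPK_{k,n-k})\ge kn/2 .
\end{equation}
This graph has tree-depth at most $k+1$, as one sees by choosing the vertices of $P$
first. It has pathwidth at most $k$, with bags $P\cup\{y\}$ for $y\in Q$.

\begin{proof}[Proof of Theorem~\ref{thm:td}]
Apply~\eqref{eq:sep} with $S$ the root of a search tree of height at most $t$. Induction
on $t$ gives $\delta(G)\le2(t-1)n$. The lower bound is~\eqref{eq:dense} with $k=t-1$.
\end{proof}

\begin{lemma}\label{lem:twub}
If $G$ has treewidth at most $k$, where $1\le k<n$, then $\delta(G)=O(kn\log(2n/k))$.
\end{lemma}

\begin{proof}
In each round, use the separator property and~\eqref{eq:sep} on every remaining
component. A round contributes at most $2(k+1)n$ and halves the bound on the size of the
components. After $\lceil\log(n/k)\rceil$ rounds, all components have at most $k$
vertices. By Lemma~\ref{lem:basic}(i), they contribute at most $kn/2$ in total.
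\end{proof}

\section{Diameter and pathwidth}\label{sec:pw}

\subsection{An $\Omega(n\log n)$ lower bound for combs}

The \emph{comb} $G_N$ consists of a path $b_1,\dots,b_N$, called the \emph{spine}, and
of a leaf $a_i$ attached to each $b_i$. The bags
$\{a_1,b_1\},\{b_1,b_2\},\{a_2,b_2\},\dots$ show that it has pathwidth one.

\begin{lemma}\label{lem:comb}
If $N$ is a power of two, then $\delta(G_N)\ge\frac12N\log N$.
\end{lemma}

\begin{proof}
Halve $\{1,\dots,N\}$ repeatedly, and call \emph{dyadic} the intervals of size at least
two that occur, including the whole set. They form $\log N$ partitions of
$\{1,\dots,N\}$. For a dyadic interval $I$, let $V_I=\{a_i,b_i:i\in I\}$. Given an
ordering, read the vertices of $V_I$ up to and including the first one that lies on the
spine. Write $0$ for each vertex read whose index is in the left half of $I$, and $1$
for each of the others. This is the \emph{word} of $I$. Let $\Phi$ be the total number
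of times that a $0$ is immediately followed by a $1$ in the words of all dyadic
intervals.

Suppose that swapping $u$ and $v$ alters the word of $I$. Then $u,v\in V_I$, and no
spine vertex of $V_I$ is listed before this pair. The spine vertices of $V_I$ form a
path, and each of $u$ and $v$ is on that path or adjacent to it. Hence the swap is
active. Its effect on the word is as follows.
\begin{itemize}
\item If $u$ and $v$ are leaves, their two consecutive letters are exchanged.
\item If both are on the spine, the letter of one replaces that of the other at the end
of the word.
\item Otherwise, the word ends with the letter of the spine vertex, and the letter of
the leaf is inserted or deleted just before it.
\end{itemize}
In each case, the number of occurrences of $01$ changes by at most one, and it does not
change if $u$ and $v$ have the same letter. They have different letters for at most one
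$I$, the smallest dyadic interval containing both indices. So an active swap changes
$\Phi$ by at most one, and an inactive swap does not change it.

Let $\tau$ list the spine first. Every word is then a single letter, so $\Phi(\tau)=0$.
Let $\sigma$ list the leaves first, in bit-reversal order. This means that the leaves of
a dyadic interval are ordered by interleaving the orders of its two halves, starting
with the left one (for $N=4$, the order is $a_1a_3a_2a_4$). The word of $I$ then begins
with $|I|/2$ copies of $01$. Therefore
\[
d_{G_N}(\sigma,\tau)\ge\Phi(\sigma)-\Phi(\tau)\ge\sum_I\frac{|I|}2=\frac12N\log N.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pw2}]
Let $n\ge4$, and let $N$ be the largest power of two with $2N\le n$. Extend the spine of
$G_N$ to reach $n$ vertices and add the edge $a_1b_2$. The resulting graph has pathwidth
exactly two. Its diameter is $\Omega(n\log n)$ by Lemmas~\ref{lem:basic}(ii)
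and~\ref{lem:comb}. The upper bound is Lemma~\ref{lem:twub}.
\end{proof}

\subsection{Larger pathwidth}

Let $G^{(s)}$ be obtained from $G$ by replacing each vertex with a clique of $s$ copies
and making copies of adjacent vertices adjacent.

\begin{lemma}\label{lem:blowup}
We have $\delta(G^{(s)})\ge s^2\delta(G)$.
\end{lemma}

\begin{proof}
In two orderings of $G$ at distance $\delta(G)$, replace each vertex with its $s$
copies. Consider any sequence of swaps between the resulting orderings. There are $s^n$
ways to select one copy of each vertex, and each selection induces a graph isomorphic to
$G$. By Lemma~\ref{lem:basic}(ii), at least $\delta(G)$ active swaps take place within
each selection. A given swap takes place within at most $s^{n-2}$ selections, so there
are at least $s^2\delta(G)$ active swaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
By Lemma~\ref{lem:twub}, it suffices to prove the lower bound for pathwidth. Let
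$s=\lceil k/2\rceil$. If $n<4s$, then $\log(2n/k)<3$ and~\eqref{eq:dense} is enough.
Otherwise, let $N\ge2$ be the largest power of two with $2sN\le n$. Replacing each
vertex with its copies in the bags of $G_N$ shows that $G_N^{(s)}$ has pathwidth at most
$2s-1\le k$. This remains true after we attach a path to a vertex of the last bag in
order to reach $n$ vertices. Since $n<4sN$ and $2n/k<8N\le N^4$,
Lemmas~\ref{lem:basic}(ii), \ref{lem:comb}, and~\ref{lem:blowup} show that the diameter
is at least
\[
\frac{s^2N}2\log N\ge\frac{kn}{64}\log\frac{2n}k .\qedhere
\]
\end{proof}

\section{Associahedra of complete split and complete bipartite graphs}\label{sec:split}

In this section, $P$ and $Q$ are disjoint sets of sizes $p,q\ge1$. We set
\[
\mu=\min\left\{pq,\left\lfloor\frac12\binom q2\right\rfloor\right\}.
\]
The minimum is the first term when $q\ge4p+1$, and the second term otherwise.

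\subsection{Lower bound}

We will use a tournament to share the pairs of $Q$ among its vertices. The parity
correction in the next proof is a classical device for orienting graphs.

\begin{proposition}\label{prop:tournament}
There exist a tournament on $Q$ and integers $t_y\in\{0,\dots,p\}$ with sum $\mu$ such
that every $y\in Q$ has at least $2t_y$ out-neighbors.
\end{proposition}

\begin{proof}
Arrange $Q$ on a circle, let each vertex point to the next $\lfloor(q-1)/2\rfloor$
vertices, and orient any remaining pairs arbitrarily. If $q\ge4p+1$, all out-degrees are
at least $2p$ and we take $t_y=p$. Otherwise, they are all at most
$\lfloor q/2\rfloor\le2p$. Pair up the vertices of odd out-degree, leaving out at most
one, and reverse the arc within each pair. The out-degrees are still at most $2p$, they
sum to $\binom q2$, and at most one is odd. Let $t_y$ be half the out-degree of $y$,
rounded down.
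\end{proof}

\begin{lemma}\label{lem:join}
Let $G$ be the join of a graph on $P$ with $h$ edges and any graph on $Q$. Then
$\delta(G)\ge h+pq+\mu$.
\end{lemma}

\begin{proof}
Take the tournament and the integers of Proposition~\ref{prop:tournament}. Let $\sigma$
be an ordering in which each $y\in Q$ is followed by exactly $t_y$ vertices of $P$. Let
$\tau$ be the reverse of $\sigma_Q$ followed by the reverse of $\sigma_P$. Any sequence
of swaps from $\sigma$ to $\tau$ swaps every pair within $P$ and every pair within $Q$.
In particular, it contains at least $h$ active swaps within $P$.

Charge to each $y\in Q$ its active swaps with vertices of $P$ and with its
out-neighbors. No swap is charged twice. The number of vertices of $P$ after $y$ goes
from $t_y$ to $p$. It changes only when $y$ is swapped with a vertex of $P$, and every
such swap is active and changes it by one.
\begin{itemize}
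\item If this number is zero at some time, then $y$ is swapped at least $t_y+p$ times
with vertices of $P$.
\item Otherwise, $y$ is swapped at least $p-t_y$ times with vertices of $P$. In
addition, every swap of $y$ with a vertex of $Q$ is active, because the two have a
common neighbor in $P$ listed after them. The out-neighbors of $y$ thus provide at least
$2t_y$ further charges.
\end{itemize}
Either way, $y$ is charged at least $p+t_y$ times. Summing over $Q$ gives $pq+\mu$.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:spkub}
We have $\delta(\SPK_{p,q})\le\binom p2+pq+\mu$.
\end{lemma}

\begin{proof}
Given $\sigma$ and $\tau$, let $w=w(\sigma)+w(\tau)$, in the notation of
Section~\ref{sec:cographs}. The route
$\sigma\to\sigma_P\sigma_Q\to\tau_P\tau_Q\to\tau$ costs at most $\binom p2+2pq-w$,
because the independent set $Q$ is reordered for free when it comes last. The route
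$\sigma\to\sigma_Q\sigma_P\to\tau_Q\tau_P\to\tau$ costs at most $\binom p2+\binom q2+w$.
The first bound is at most $\binom p2+2pq$, and the average of the two is
$\binom p2+pq+\frac12\binom q2$. Since costs are integers, the result follows.
\end{proof}

Lemma~\ref{lem:join} with $h=\binom p2$ and Lemma~\ref{lem:spkub} prove
Theorem~\ref{thm:spk}, whose last assertion is a case of Theorem~\ref{thm:cograph}. For
$\K_{p,q}$ with $q\ge4p+1$, Lemma~\ref{lem:join} with $h=0$ gives the lower bound $2pq$,
and Theorem~\ref{thm:cograph} gives the same upper bound. This proves
Theorem~\ref{thm:kpq}.

\section{Discussion}

One problem from~\cite{CPV22} is not settled here: the exact diameter of $\A(\K_{p,q})$
for $p\le q\le4p$. Gargantini, Pastine, and Torres~\cite{GPT24} improved the lower bound
in this range and determined the diameter when $p=2$. In $\K_{p,q}$, the second route of
Lemma~\ref{lem:spkub} also reorders $P$ for free. Averaging the two routes and applying
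Lemma~\ref{lem:join}, we get in this range
\[
pq+\left\lfloor\frac12\binom q2\right\rfloor\le\delta(\A(\K_{p,q}))\le
\min\left\{2pq,\;pq+\left\lfloor\frac12\binom p2+\frac12\binom q2\right\rfloor\right\}.
\]

\begin{question}
Is this upper bound always attained?
\end{question}

\end{document}
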